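\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\bS}{\mathbf S}
\newcommand{\bX}{\mathbf X}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\osc}[1]{\langle #1\rangle_\ep}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
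\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Correctors for the Maxwell system with highly oscillating coefficients, without periodicity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Maxwell system on $\RR^3$ with rapidly oscillating coefficients and ill-prepared data. For periodic coefficients, Casado-D\'{\i}az, Khedhiri and Tayeb obtained a corrector made of Bloch waves. We treat all bounded, uniformly elliptic, stationary ergodic coefficients, which include almost periodic and random ones, with no condition on the divergence of the data. We identify the two-scale limit and compute the energy which it misses. It follows that Bloch waves give a corrector if and only if the initial profile has pure point spectrum. We then construct a more general corrector, which needs no spectral assumption. It holds almost surely and uniformly in time, provided the spatial frequencies of the initial data avoid a set of Lebesgue measure zero. This set is empty for periodic media, but it cannot be removed in general: we construct a smooth, isotropic, almost periodic medium for which the energy density has no limit, although the initial inductions do not oscillate.
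\end{abstract}

\textbf{Keywords:} Maxwell system, almost periodic and stochastic homogenization, corrector, two-scale convergence, asymptotic velocity.

\medskip
\textbf{2020 Mathematics Subject Classification:} 35B27, 35Q61, 78A48, 47A35.

\section{Introduction.}

When the coefficients of a wave equation oscillate at a small scale $\ep$, the weak limit of its solutions is governed by elliptic homogenization \cite{CoSp}. Strong approximations are another matter. The elliptic corrector only works for well-prepared data \cite{BFM}, \cite{FrMu}. For other data, part of the energy is carried by oscillations in time, with frequencies of order $1/\ep$. For periodic coefficients in the whole space these oscillations were described in \cite{BrLe} and \cite{CCMM}.

The same phenomenon occurs for the Maxwell system
\begin{equation}\label{max}
\left\{\begin{array}{l}
\partial_tB_\ep+\curl E_\ep=f_\ep\ \hbox{ in }(0,T)\times\RR^3\\[3pt]
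P_\ep\partial_tE_\ep-\curl(Q_\ep^{-1}B_\ep)=g_\ep\ \hbox{ in }(0,T)\times\RR^3\\[3pt]
B_\ep(0)=B^0_\ep,\quad E_\ep(0)=E^0_\ep,
\end{array}\right.
\end{equation}
whose weak limit is classical \cite{SaPa}, \cite{Wel}. The work closest to ours is that of Casado-D\'{\i}az, Khedhiri and Tayeb \cite{CKT}. They assume that the coefficients are periodic and that the divergences of $f_\ep$, $g_\ep$, $B_\ep^0$ and $P_\ep E_\ep^0$ are bounded in $L^2$. They show that the almost periodic two-scale limit of the solutions is a series of Bloch waves whose amplitudes solve hyperbolic systems (Theorem 3.15 there). If the data converge strongly, this series is a corrector in $L^2((0,T)\times\RR^3)$ (Theorem 3.21 there). For periodic media we also refer to \cite{GMMP} for the energy density, to \cite{APR} for wave packets, and to \cite{DoSu} for operator estimates.

Without periodicity, the correctors that we know of require well-prepared data or right-hand sides which are regular in time, see \cite{NVW}, \cite{DGR}, \cite{DGJ}. They do not describe the fast oscillations in time. The difficulty is that the cell operator may have continuous spectrum, so that there are too few Bloch waves.

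In this paper the coefficients are only stationary and ergodic, and we make no assumption on divergences. We prove the following.
\begin{itemize}
\item The two-scale limit is always a series of Bloch waves. Its $L^2$ distance to the solution is asymptotically given by the component of the initial profile in the continuous spectral subspace (Theorem \ref{Tlim}).
\item There is a Lebesgue-null set $\cN\subset\RR^3$, depending only on the medium (Theorem \ref{Tnull}), with the following property. If the spatial frequencies of the initial profile are not in $\cN$, there is a corrector, almost surely and uniformly in time, whatever the spectral type (Theorem \ref{Tcor}). For periodic media $\cN$ is empty. This recovers the corrector of \cite{CKT} under fewer hypotheses and in a stronger norm.
\item The statement ``for every frequency'' is false. There is a $C^\infty$ almost periodic scalar permittivity, as close to $1$ as we wish, for which the energy density has no limit, with $B_\ep^0$ and $P_\ep E_\ep^0$ smooth and independent of $\ep$ (Theorem \ref{Tex}). For this medium $0\in\cN$, and the corrector theorem of \cite{CKT} does not extend to it.
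\end{itemize}

In our corrector the group velocity is replaced by the time average of the energy flux. This asymptotic velocity is known to exist for periodic Schr\"odinger operators \cite{AsKn} and for some limit-periodic operators, see e.g.\ \cite{Fil}. We obtain it for every medium and almost every frequency by combining the noncommutative ergodic theorem of Lance, Junge and Xu \cite{Lan}, \cite{JuXu} with a maximal inequality in phase space. The operator algebra that we use is the usual one in linear response theory \cite{DNL}. The counterexample produces different behaviors on different time scales through fast periodic approximation, an idea familiar in quantum dynamics \cite{Las}.

We do not obtain rates of convergence. For non-periodic media our positive results hold for almost every realization, not for each one. We do not decide whether $0\in\cN$ for particular random media, such as those with finite range of dependence.

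\section{Notation and preliminaries.}

\begin{itemize}
\item Functions are complex valued, $\xi\cdot\eta=\sum\xi_j\eta_j$, and $(\cdot,\cdot)$ denotes scalar products. We write $D=-i\nabla$ and $O=(0,T)\times\RR^3$. The canonical basis of $\RR^3$ is $e_1,e_2,e_3$, and $\mathcal F$ is the unitary Fourier transform.

\item For $k\in\RR^3$, $A(k)$ is the symmetric $6\times6$ matrix $A(k)(e,h)=(-k\times h,k\times e)$.

\item $(\Om,\mathbb P)$ is a standard probability space with a measurable, measure preserving and ergodic action $(\tau_y)_{y\in\RR^3}$. On $L^2(\Om)$, $D$ denotes the self-adjoint generators of this action. The \emph{periodic case} is that of a torus acted on by translations. For almost periodic coefficients, $\Om$ is their hull with its Haar measure.

\item $\Gamma$ is the group of the $\gamma\in\RR^3$ such that $g\circ\tau_y=e^{i\gamma\cdot y}g$ for all $y$ and some $g\in L^2(\Om)\setminus\{0\}$. We fix an arbitrary countable set $\Xi\subset\RR^3$ of \emph{frequencies}, distinct modulo $\Gamma$, and put
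$$\cH=\bigoplus_{\xi\in\Xi}\cH_\xi,\qquad \cH_\xi=L^2(\Om)^6 .$$
The elements with finitely many non-zero components form the subspace $\cH^0$. The realization of $u\in\cH^0$ is
$$u^\om(y)=\sum_{\xi}e^{i\xi\cdot y}u_\xi(\tau_y\om).$$

\item For $u,v\in\cH^0$ we have, almost surely (a.s.),
\begin{equation}\label{erg}
u^\om(x/\ep)\cdot\overline{v^\om(x/\ep)}\rightharpoonup(u,v)\quad\hbox{ in }L^1_{loc}(\RR^3).
\end{equation}
This is Birkhoff's theorem \cite[Chapter 7]{JKO}. For the terms with $\xi\ne\xi'$ it is applied on the product of $\Om$ with a circle, and the limit vanishes because $\xi-\xi'\notin\Gamma$.

\item The null set in an a.s.\ statement may depend on the profiles involved. In the periodic case (\ref{erg}) holds for every $\om$. One can then fix $\om$ and delete ``a.s.'' from the hypotheses and conclusions below.

\item $\cK$ is the Hilbert space of series $\sum_{\lambda\in\RR}e^{-i\lambda s}u_\lambda$ with $u_\lambda\in\cH$ and $\sum\|u_\lambda\|^2<\infty$. An \emph{elementary profile} is a finite sum
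$$\psi=\sum_l\varphi_l(t,x)e^{-i\lambda_ls}u_l,\qquad \varphi_l\in C_c^\infty(\overline O),\quad u_l\in\cH^0 .$$
We put $\osc\psi=\sum_l\varphi_l(t,x)e^{-i\lambda_lt/\ep}u_l^\om(x/\ep)$. Elementary profiles are dense in $L^2(O;\cK)$, and (\ref{erg}) gives $\|\osc\psi\|\to\|\psi\|$ a.s. The same notation is used without $t$ and $s$.

\item We use the following case of \cite[Corollary 6.4]{JuXu} (almost uniform convergence in $L^4$). \emph{Let $\fM$ be a von Neumann algebra with a normal faithful semifinite trace $\tr$. Let $U\in\fM$ be unitary and let $X\in\fM$ satisfy $\tr(X^*X)<\infty$. For every $\eta>0$ there is a projection $Z\in\fM$ with $\tr Z<\eta$ such that}
\begin{equation}\label{JX}
\Big({1\over n}\sum_{l=0}^{n-1}U^lXU^{-l}\Big)(1-Z)\quad\hbox{\emph{converges in operator norm}}.
\end{equation}
\end{itemize}

\section{Position of the problem and main results.}

We consider (\ref{max}) with $P_\ep(x)=P(\tau_{x/\ep}\om)$ and $Q_\ep(x)=Q(\tau_{x/\ep}\om)$. The matrices $P,Q$ are measurable and hermitian, and $c^{-1}I\le P,Q\le cI$ for some $c\geq1$. Put
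$$K={\rm diag}(P^{-1/2},Q^{-1/2}),\qquad V(k)=KA(k)K,\qquad V_j=V(e_j),$$
so that $|V(k)|\le c|k|$. An index $\ep$ on these matrices means evaluation at $\tau_{x/\ep}\om$. In terms of
$$U_\ep=(P_\ep^{1/2}E_\ep,\,Q_\ep^{-1/2}B_\ep),\qquad F_\ep=K_\ep(g_\ep,f_\ep),$$
the energy density is $|U_\ep|^2$ and the system becomes
\begin{equation}\label{sys}
L_\ep U_\ep:=\partial_tU_\ep+K_\ep A(\nabla)(K_\ep U_\ep)=F_\ep,\qquad U_\ep(0)=U_\ep^0 .
\end{equation}

In the variable $y=x/\ep$ we have $L_\ep=\partial_t+i\bH/\ep$. Here $\bH=KA(D)K$, with $K=K(\tau_y\om)$, is self-adjoint in $L^2(\RR^3)^6$. Hence (\ref{sys}) has a unique solution in $C([0,T];L^2(\RR^3))^6$ for square integrable data, and
\begin{equation}\label{ener}
{d\over dt}(U,Z)=(L_\ep U,Z)+(U,L_\ep Z).
\end{equation}
The product rule
\begin{equation}\label{prod}
L_\ep(\varphi U)=\varphi L_\ep U+\big(\partial_t\varphi+V_\ep(\nabla\varphi)\big)U
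\end{equation}
turns (\ref{ener}) into Poynting's identity
\begin{equation}\label{poy}
\partial_t(U\cdot\overline Z)+\sum_j\partial_j\big(V_{j,\ep}U\cdot\overline Z\big)=L_\ep U\cdot\overline Z+U\cdot\overline{L_\ep Z}.
\end{equation}
Integrating on cones, we get
\begin{equation}\label{cone}
\|U(t)\|_{L^2(B(z,R))}\le\|U(0)\|_{L^2(B(z,R+ct))}+\int_0^t\|L_\ep U(t')\|_{L^2(B(z,R+ct))}\,dt'.
\end{equation}
Thus the Cauchy problem is also well posed in $L^2_{loc}$, and we let $e^{-is\bH}$ act on this space.

We use the almost sure form of two-scale convergence (compare \cite{CaGa}, \cite{ZhPi}).

\begin{Def}
We say that $F_\ep$ \emph{two-scale converges} to $\hat F\in L^2(O;\cK)$ if it is a.s.\ bounded in $L^2(O)^6$ as $\ep\to0$ and, for every elementary $\psi$, $(F_\ep,\osc\psi)\to(\hat F,\psi)$ a.s. The convergence is \emph{strong} if also $\|F_\ep\|\to\|\hat F\|$ a.s. In this case $\|F_\ep-\osc\psi\|\to\|\hat F-\psi\|$ a.s. The convergence of $U_\ep^0$ to $\hat U^0\in L^2(\RR^3;\cH)$ is defined in the same way.
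\end{Def}

The cell operator is the self-adjoint operator
$$H=\bigoplus_{\xi\in\Xi}H_\xi,\qquad H_\xi=KA(D+\xi)K\ \hbox{ in }\cH_\xi .$$
We denote by $\Pi_\lambda$ the projection on $\ker(H-\lambda)$, and put $\Pi_p=\sum_\lambda\Pi_\lambda$ and $\cH_p=\Pi_p\cH$. The eigenvectors of $H$ are the Bloch waves of the medium. We define $J:\cH\to\cK$, which is isometric on $\cH_p$, by
$$Ju=\sum_\lambda e^{-i\lambda s}\Pi_\lambda u,\qquad\hbox{so that}\quad J^*\sum_\lambda e^{-i\lambda s}u_\lambda=\sum_\lambda\Pi_\lambda u_\lambda .$$
The time averages of the flux are
$$V_j^\theta={1\over\theta}\int_0^\theta e^{isH}V_je^{-isH}ds,\qquad \bV_j^\theta={1\over\theta}\int_0^\theta e^{is\bH}V_j(\tau_y\om)e^{-is\bH}ds .$$
If $u\in\cH^0$ is in the domain of $H$, then $\bH u^\om=(Hu)^\om$ a.s. By uniqueness and density, for $u\in\cH^0$ and fixed $s,\theta$ we have a.s.\ $e^{-is\bH}u^\om=(e^{-isH}u)^\om$ and $\bV_j^\theta u^\om=(V_j^\theta u)^\om$. We put
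$$[u]_\ep(t,x)=\big(e^{-it\bH/\ep}u^\om\big)(x/\ep).$$
Thus $L_\ep[u]_\ep=0$, and $[u]_\ep$ is the realization of the solution of the cell problem $\partial_su+iHu=0$. If $Hu=\lambda u$, then $[u]_\ep=e^{-i\lambda t/\ep}\osc u$.

\begin{Def}
A family $G_\ep$ is \emph{non-resonant} if, a.s., the solution of $L_\ep r_\ep=G_\ep$, $r_\ep(0)=0$, tends to zero in $C([0,T];L^2_{loc})$ for every $T$. A vector $u\in\cH^0$ is \emph{regular} if, for $j=1,2,3$, the limit
$$W_ju=\lim_{\theta\to\infty}V_j^\theta u$$
exists and $V_{j,\ep}[u]_\ep-[W_ju]_\ep$ is non-resonant. The \emph{exceptional set} $\cN$ is the set of $\xi\in\RR^3$ such that $\cH_\xi$ contains a vector which is not regular.
\end{Def}

The set $\cN$ depends only on the medium. By (\ref{cone}), (\ref{erg}) and $\|V_j^\theta\|\le c$, the regular vectors of each $\cH_\xi$ form a closed subspace.

\begin{Pro}\label{Ppp}
\begin{enumerate}
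\item If $v\in\cH^0$ and $\Pi_\lambda v=0$, then $e^{-i\lambda t/\ep}\osc v$ is non-resonant.
\item Every vector of $\cH_p\cap\cH^0$ is regular, and $W_j=\sum_\lambda\Pi_\lambda V_j\Pi_\lambda$ on this space.
\item In the periodic case $\cH_p=\cH$ and $\cN=\emptyset$.
\end{enumerate}
\end{Pro}

\begin{proof}
For $\eta>0$, write $v=i(H-\lambda)w+v'$ with $w,v'\in\cH^0$ and $\|v'\|<\eta$. Then
$$L_\ep\big(\ep e^{-i\lambda t/\ep}\osc w\big)=e^{-i\lambda t/\ep}\osc{v-v'}.$$
By (\ref{cone}) and (\ref{erg}), $\limsup_\ep\sup_t\|r_\ep(t)\|_{L^2(B(0,R))}\le C_{R,T}\,\eta$, which proves 1.

If $Hu=\lambda u$, the mean ergodic theorem gives $V_j^\theta u\to\Pi_\lambda V_ju$. We apply 1 to $v=V_ju-\Pi_\lambda V_ju$, and obtain 2 by linearity and closedness.

For 3, let $\pi$ be the projection on the closure of the range of $A(D+\xi)$, and let $\bX_L=1_{\{|D+\xi|\le L\}}$. If $u\perp\ker H_\xi$, then $K^{-1}u$ is in the range of $\pi$. Hence $\|u\|^2=(\pi Ku,K^{-1}u)$. On the orthogonal complement of its kernel, $A(k)$ multiplies lengths by $|k|$. Therefore
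\begin{equation}\label{comp}
\|u\|\le C\|\bX_LKu\|+CL^{-1}\|H_\xi u\|,\qquad u\perp\ker H_\xi .
\end{equation}
On a torus $\bX_L$ has finite rank. Taking $L$ large, we see that $1_{(0,R]}(|H_\xi|)$ has finite rank for every $R$.
\end{proof}

For a general medium the following result replaces the completeness of Bloch waves.

\begin{Thm}\label{Tnull}
The set $\cN$ has Lebesgue measure zero.
\end{Thm}

\begin{proof}
We fix $j$ and omit it from the notation.

\medskip\noindent\emph{Step 1. Almost uniform convergence.}
Let $T_zf=f(\cdot+z)$. Let $\fM$ be the von Neumann algebra of essentially bounded measurable families $X=(X^\om)$ of operators in $L^2(\RR^3)^6$ such that, for each $z$, $X^{\tau_z\om}=T_zX^\om T_{-z}$ a.s. With $Y=[0,1)^3$, put
$$\tr X=\EE\,{\rm Tr}(1_YX^\om1_Y),\qquad X\ge0 .$$
Splitting $\RR^3$ into unit cubes and using covariance, we find
$$\EE\|X1_\Lambda\|_{HS}^2=\EE\|1_\Lambda X\|_{HS}^2=|\Lambda|\tr(X^*X)$$
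for every finite union $\Lambda$ of lattice cubes. So $\tr$ is a normal faithful trace. It is semifinite, because the projections $\bX_L=1_{\{|D|\le L\}}$ have finite trace and increase to $1$. The resolvent $(\bH-i)^{-1}=K^{-1}(A(D)-iK^{-2})^{-1}K^{-1}$ belongs to $\fM$, by a Neumann series about $A(D)-ic$. Hence so does every bounded Borel function of $\bH$.

Let $\bS_R=1_{(0,R]}(|\bH|)$. The proof of (\ref{comp}) applies to $\bH$, and gives $\bS_R\le C\,\bS_RK\bX_LK\bS_R$ for $L$ large. Thus $\tr\bS_R\le C\tr\bX_L<\infty$. We apply (\ref{JX}) with $U=e^{i\bH}$ and $X=\bV^1\bS_R$, whose ergodic means are $\bV^n\bS_R$. Note that $\|\bV^\theta-\bV^n\|\le2c/n$ for $n\le\theta\le n+1$. For $R,m\in\NN$ we obtain projections $Z_{R,m}\in\fM$ such that $\tr Z_{R,m}\le2^{-m}$ and, a.s.,
\begin{equation}\label{au}
\lim_{n\to\infty}\ \sup_{\theta\ge n}\big\|(\bV^\theta-\bV^n)\bS_R(1-Z_{R,m})\big\|=0 .
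\end{equation}

\medskip\noindent\emph{Step 2. A maximal inequality.}
Fix $\chi\in C_c^\infty(\RR^3)$ equal to $1$ on $B(0,1)$. For $\xi\in\RR^3$ and $v\in L^2(\Om)^6$, put
$$f_\ep^\xi[v](y)=\ep^{3/2}\chi(\ep y)e^{i\xi\cdot y}v(\tau_y\om).$$
By (\ref{erg}), $\|f_\ep^\xi[v]\|\to\|\chi\|\,\|v\|$ a.s. We claim that, for bounded $v$ and every projection $Z\in\fM$,
\begin{equation}\label{maxi}
\int_{\RR^3}\EE\sup_{\ep>0}\|Zf_\ep^\xi[v]\|^4\,d\xi\le C\|v\|_\infty^4\tr Z .
\end{equation}
Let $\mathsf m:L^2(\RR^3)\to L^2(\RR^3)^6$ be the multiplication by $v(\tau_y\om)$, and let $X=\mathsf m^*Z\mathsf m$. Put
$$h_\ep(\om,z,\xi)=(X^\om\phi,\phi),\qquad\phi(y)=\ep^{3/2}\chi(\ep(y-z))e^{i\xi\cdot y}.$$
Then $\|Zf_\ep^\xi[v]\|^2=h_\ep(\om,0,\xi)$. For each $z$ we have $h_\ep(\om,z,\xi)=h_\ep(\tau_z\om,0,\xi)$ a.s.

We use Calder\'on's transference argument \cite{Cal}. Let $\Lambda_n=[-n,n)^3$. If $\ep\ge\ep_0$ and $z\in\Lambda_n$, then $\phi$ is supported in $\Lambda_{n+n_0}$, where $n_0$ depends only on $\ep_0$. So $X$ can be replaced by the Hilbert--Schmidt operator $G=1_{\Lambda_{n+n_0}}X$. Write $Gf(y)=\int e^{iy\cdot\zeta}\sigma(y,\zeta)\mathcal Ff(\zeta)\,d\zeta$, with $\|\sigma\|_{L^2(\RR^6)}=\|G\|_{HS}$. Then
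$$h_\ep(\om,z,\xi)\le\iint|\sigma(y,\zeta)|\,|\chi(\ep(y-z))|\,\Big|\mathcal F\chi\Big({\zeta-\xi\over\ep}\Big)\Big|\,dy\,d\zeta\le C\,(\mathsf M_1\mathsf M_2\sigma)(z,\xi),$$
where $\mathsf M_1,\mathsf M_2$ are the Hardy--Littlewood maximal operators in the two variables. These are bounded in $L^2$. Integrating in $z\in\Lambda_n$, $\xi$ and $\om$, we get
$$|\Lambda_n|\int\EE\sup_{\ep\ge\ep_0}h_\ep(\om,0,\xi)^2d\xi\le C\,\EE\|G\|_{HS}^2\le C|\Lambda_{n+n_0}|\,\|v\|_\infty^4\tr Z .$$
Letting $n\to\infty$ and then $\ep_0\to0$ proves (\ref{maxi}).

Let $\mathcal D$ be a countable dense subset of $L^2(\Om)^6$ made of bounded functions. We sum (\ref{maxi}) for $Z=Z_{R,m}$ over $m$ and use Fubini's theorem. For almost every $\xi$ we obtain that, a.s.,
\begin{equation}\label{good}
\lim_{m\to\infty}\sup_{\ep>0}\|Z_{R,m}f_\ep^\xi[v]\|=0,\qquad\forall\,R\in\NN,\ v\in\mathcal D .
\end{equation}
We fix such a $\xi$, write $f_\ep=f_\ep^\xi$, and prove that every $u\in\cH_\xi$ is regular. By Proposition \ref{Ppp} and closedness, we can assume $u=H_\xi w$ with $w$ in the domain of $H_\xi^2$.

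\medskip\noindent\emph{Step 3. Existence of $Wu$.}
The product rule gives, a.s.\ and in $L^2$,
$$\bH f_\ep[w]=f_\ep[u]+o(1),\qquad \bH f_\ep[u]=f_\ep[H_\xi u]+o(1).$$
By the first relation, the component of $f_\ep[u]$ in $\ker\bH$ tends to zero. By the second, it follows that $\limsup_\ep\|(1-\bS_R)f_\ep[u]\|\le C\|H_\xi u\|/R$. For $v\in\mathcal D$,
\begin{align*}
\|(\bV^\theta-\bV^n)f_\ep[u]\|\le{}&\|(\bV^\theta-\bV^n)\bS_R(1-Z_{R,m})\|\,\|f_\ep[v]\|\\
&+2c\big(\|Z_{R,m}f_\ep[v]\|+\|f_\ep[u-v]\|+\|(1-\bS_R)f_\ep[u]\|\big).
\end{align*}
We take the supremum over $\theta\ge n$ and let successively $\ep\to0$, $n\to\infty$, $m\to\infty$, $v\to u$ and $R\to\infty$. By (\ref{au}) and (\ref{good}), a.s.,
$$d_n:=\limsup_{\ep\to0}\ \sup_{\theta\ge n}\|(\bV^\theta-\bV^n)f_\ep[u]\|\to0\quad\hbox{ as }n\to\infty .$$

By (\ref{prod}) and (\ref{cone}), the commutator of $e^{-is\bH}$ with $\chi(\ep\,\cdot)$, applied to $g\in L^2_{loc}$, has norm at most $C\ep|s|\,\|g\|_{L^2(B(0,C/\ep+c|s|))}$. Therefore $\bV^nf_\ep[u]=f_\ep[V^nu]+o(1)$ a.s., for each fixed $n$. This gives $\|\chi\|\,\|V^{n'}u-V^nu\|\le d_n$ for integers $n'\ge n$. Hence $Wu$ exists, and a.s.
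\begin{equation}\label{unif}
\limsup_{\ep\to0}\ \sup_{\theta\ge n}\|\bV^\theta f_\ep[u]-f_\ep[Wu]\|\le2d_n .
\end{equation}

\medskip\noindent\emph{Step 4. Non-resonance.}
By Duhamel's formula, the solution of $L_\ep r_\ep=V_\ep[u]_\ep-[Wu]_\ep$ with $r_\ep(0)=0$ is
$$r_\ep(t,\ep\,\cdot)=t\,e^{-it\bH/\ep}\big(\bV^{t/\ep}u^\om-(Wu)^\om\big).$$
Let $R'=R+cT$ and $\ep'=\ep/R'$. By (\ref{cone}), multiplying $u^\om$ and $(Wu)^\om$ by $\chi(\ep'\cdot)$ does not change $r_\ep$ on $[0,T]\times B(0,R)$. Thus
$$\|r_\ep(t)\|_{L^2(B(0,R))}\le t\,(R')^{3/2}\big\|\bV^{t/\ep}f_{\ep'}[u]-f_{\ep'}[Wu]\big\| .$$
This is $O(n\ep)$ for $t\le n\ep$. For $t\ge n\ep$ we use (\ref{unif}). Since $d_n\to0$, the proof is complete.
\end{proof}

We now put
$$\cG=\bigoplus_{\xi\in\Xi\setminus\cN}\cH_\xi\ \oplus\bigoplus_{\xi\in\Xi\cap\cN}\Pi_p\cH_\xi\ \supset\ \cH_p .$$
All vectors of $\cG\cap\cH^0$ are regular. The $W_j$ extend to self-adjoint operators in $\cG$, of norm at most $c$, which leave $\cG\cap\cH^0$ and $\cH_p$ invariant. The macroscopic operator is
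$$\cL=\partial_t+\sum_jW_j\partial_{x_j}.$$
By Fourier transform, its Cauchy problem is well posed in $C([0,T];L^2(\RR^3;\cG))$, and it satisfies the analogue of (\ref{ener}).

An \emph{elementary envelope} is a finite sum $b=\sum\varphi_l(t,x)u_l$ with $\varphi_l\in C_c^\infty(\overline O)$ and $u_l\in\cG\cap\cH^0$. We put $[b]_\ep=\sum\varphi_l[u_l]_\ep$.

\begin{Pro}\label{Papp}
Let $b$ be an elementary envelope and $\psi$ an elementary profile. The following hold a.s.
\begin{enumerate}
\item For bounded continuous $\phi$, uniformly in $t\in[0,T]$,
$$\int_{\RR^3}\phi\,|[b]_\ep(t)|^2dx\to\int_{\RR^3}\phi\,\|b(t,x)\|^2dx .$$
\item If $t_0\in[0,T]$, $Z_\ep\in C([0,T];L^2(\RR^3))^6$ and $L_\ep Z_\ep\in L^2(O)^6$, then
\begin{align*}
\limsup_{\ep\to0}\sup_t\|Z_\ep(t)-[b]_\ep(t)\|\le{}&\limsup_{\ep\to0}\Big(\|Z_\ep(t_0)-[b]_\ep(t_0)\|+\sqrt T\,\|L_\ep Z_\ep-\osc\psi\|\Big)\\
&+\sqrt T\,\|J^*\psi-\cL b\| .
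\end{align*}
\end{enumerate}
\end{Pro}

\begin{proof}
For 1, it is enough to show that $[u]_\ep(t)\cdot\overline{[v]_\ep(t)}$ converges vaguely to $(u,v)$, uniformly in $t$, when $u,v\in\cG\cap\cH^0$. Let $w$ range over the countable family $W_{j_1}\cdots W_{j_n}u$, $n\ge0$, and put $m_\ep^w=[w]_\ep\cdot\overline{[v]_\ep}$. By (\ref{cone}) and (\ref{erg}), for every $z$,
$$\limsup_{\ep\to0}\sup_t\int_{B(z,1)}|m_\ep^w(t)|\,dx\le C\|w\|\,\|v\| .$$
By (\ref{poy}), $m_\ep^w(t)$ tested against $\varphi\in C_c^\infty(\RR^3)$ is equi-Lipschitz in $t$. So, along a subsequence of any given sequence, each $m_\ep^w(t)-(w,v)$ converges vaguely, uniformly in $t$, to a measure $\mu^w(t)$. Its mass on unit balls is at most $C\|w\|\,\|v\|$, and $\mu^w(0)=0$.

Let $r_\ep$ solve $L_\ep r_\ep=V_{j,\ep}[w]_\ep-[W_jw]_\ep$ with $r_\ep(0)=0$. Identity (\ref{poy}) for $r_\ep$ and $[v]_\ep$ shows that $L_\ep r_\ep\cdot\overline{[v]_\ep}\to0$ in the sense of distributions. Identity (\ref{poy}) for $[w]_\ep$ and $[v]_\ep$ then gives
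$$\langle\mu^w(t),\varphi\rangle=\sum_j\int_0^t\langle\mu^{W_jw}(t'),\partial_j\varphi\rangle\,dt' .$$
This extends to Schwartz functions. Iterating $n$ times, we get
$$|\langle\mu^u(t),\varphi\rangle|\le C\,{(3cT)^n\over n!}\,\max_{|\beta|=n}\sup_x(1+|x|)^4|\partial^\beta\varphi(x)| .$$
If $\mathcal F\varphi\in C_c^\infty$, the right-hand side tends to zero. These $\varphi$ are dense in the Schwartz space, so $\mu^u=0$.

For 2, we have by (\ref{prod})
$$L_\ep[b]_\ep-[\cL b]_\ep=\sum_{l,j}\partial_j\varphi_l\,\big(V_{j,\ep}[u_l]_\ep-[W_ju_l]_\ep\big).$$
This is a finite sum of terms $\varphi G_\ep$ with $\varphi\in C_c^\infty(\overline O)$ and $G_\ep$ non-resonant. By Proposition \ref{Ppp}, so is $\osc\psi-[J^*\psi]_\ep$. By (\ref{prod}) again, such a term equals $L_\ep(\varphi r_\ep)$ plus a remainder, and both $\varphi r_\ep$ and the remainder tend to zero in $C([0,T];L^2(\RR^3))^6$. Hence there is $\rho_\ep$ tending to zero in this space such that
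$$L_\ep\big(Z_\ep-[b]_\ep-\rho_\ep\big)=\big(L_\ep Z_\ep-\osc\psi\big)+[J^*\psi-\cL b]_\ep+o(1).$$
We conclude by (\ref{ener}) and part 1.
\end{proof}

We can now identify the two-scale limit, with no restriction on the frequencies.

\begin{Thm}\label{Tlim}
Assume that $U_\ep^0$ and $F_\ep$ two-scale converge to $\hat U^0$ and $\hat F$. Let $a_p\in C([0,T];L^2(\RR^3;\cH_p))$ solve
$$\cL a_p=J^*\hat F,\qquad a_p(0)=\Pi_p\hat U^0 .$$
Then the solution $U_\ep$ of (\ref{sys}) two-scale converges to $\hat U=Ja_p=\sum_\lambda e^{-i\lambda s}\Pi_\lambda a_p$. If the data converge strongly, then for every elementary profile $\psi$, a.s.,
\begin{equation}\label{defect}
\lim_{\ep\to0}\|U_\ep-\osc\psi\|^2_{L^2(O)}=\|\hat U-\psi\|^2+T\,\|(1-\Pi_p)\hat U^0\|^2 .
\end{equation}
In particular, $U_\ep$ then converges strongly if and only if $\hat U^0$ takes its values in $\cH_p$.
\end{Thm}

\begin{proof}
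By (\ref{ener}), $U_\ep$ is a.s.\ bounded. Given an elementary $\psi$, we solve the backward problems
$$L_\ep Z_\ep=\osc\psi,\quad Z_\ep(T)=0,\qquad\qquad\cL z=J^*\psi,\quad z(T)=0 .$$
Then $z\in H^1(O;\cH_p)$. We approximate $z$ in this space by elementary envelopes $z^n$ whose vectors are eigenvectors of $H$, so that $[z^n]_\ep=\osc{Jz^n}$. Proposition \ref{Papp} with $t_0=T$ gives
$$\lim_{n\to\infty}\limsup_{\ep\to0}\sup_t\|Z_\ep-\osc{Jz^n}\|=0 .$$
Using (\ref{ener}) and its analogue for $\cL$, we deduce
$$(U_\ep,\osc\psi)=-(U_\ep^0,Z_\ep(0))-(F_\ep,Z_\ep)\ \to\ -(\hat U^0,z(0))-(\hat F,Jz)=(Ja_p,\psi).$$
This proves the first assertion. For the second, we integrate the energy identities twice, as in \cite{CKT}:
\begin{align*}
\|U_\ep\|_{L^2(O)}^2&=T\|U_\ep^0\|^2+2\,{\rm Re}\big((T-t)F_\ep,U_\ep\big),\\
\|\hat U\|^2&=T\|\Pi_p\hat U^0\|^2+2\,{\rm Re}\big((T-t)\hat F,\hat U\big).
\end{align*}
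If the data converge strongly, then $\|U_\ep\|^2\to\|\hat U\|^2+T\|(1-\Pi_p)\hat U^0\|^2$, and (\ref{defect}) follows.
\end{proof}

The next theorem recovers the energy which is missing in (\ref{defect}).

\begin{Thm}\label{Tcor}
Assume that $U_\ep^0$ and $F_\ep$ two-scale converge strongly to $\hat U^0$ and $\hat F$, and that $\hat U^0$ takes its values in $\cG$. The last condition holds whenever the components of $\hat U^0$ with frequency in the null set $\cN$ vanish. Let $a\in C([0,T];L^2(\RR^3;\cG))$ solve
$$\partial_ta+\sum_jW_j\partial_{x_j}a=J^*\hat F,\qquad a(0)=\hat U^0 .$$
Then, for all elementary envelopes $a^n$ converging to $a$ in $C([0,T];L^2(\RR^3;\cG))$, a.s.,
\begin{equation}\label{corr}
\lim_{n\to\infty}\limsup_{\ep\to0}\sup_{0\le t\le T}\|U_\ep(t)-[a^n]_\ep(t)\|_{L^2(\RR^3)}=0 .
\end{equation}
Moreover, a.s., the energy density $|U_\ep(t,x)|^2$ converges to $\|a(t,x)\|^2$ weakly in the sense of measures on $\RR^3$, uniformly in $t$.
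\end{Thm}

\begin{proof}
A mollification of $a$ in $x$ belongs to $H^1(O;\cG)$, and elementary envelopes are dense in this space. So there are elementary envelopes $b^n$ with $b^n\to a$ in $C([0,T];L^2(\RR^3;\cG))$ and $\cL b^n\to J^*\hat F$ in $L^2(O;\cG)$. Take elementary profiles $\psi^n\to\hat F$. Proposition \ref{Papp} with $t_0=0$ bounds $\limsup_\ep\sup_t\|U_\ep-[b^n]_\ep\|$ by
$$\|\hat U^0-b^n(0)\|+\sqrt T\big(\|\hat F-\psi^n\|+\|J^*\psi^n-\cL b^n\|\big),$$
which tends to zero. By part 1 of the same proposition, $b^n$ can be replaced by $a^n$. Part 1 also gives the limit of the energy density.
\end{proof}

\begin{Rem}
In the periodic case, $\cG=\cH_p=\cH$ is the subspace of the Besicovitch space with frequencies in $\Xi+\Gamma$. Any two-scale limit in the sense of \cite{CKT} involves countably many frequencies, which we can include in $\Xi$. The blocks $\Pi_\lambda V_j\Pi_\lambda$ give the hyperbolic systems for the Bloch amplitudes. Thus Theorems \ref{Tlim} and \ref{Tcor} contain the description of the limit and the corrector in \cite{CKT}. The divergence hypotheses are not needed, and the approximation is uniform in time.
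\end{Rem}

\begin{Rem}
Continuous spectrum can be present for almost every $\xi$, so that Theorem \ref{Tcor} goes beyond Bloch waves. Take $P=Q={\rm diag}(n,n,1/n)$, where $n(y_3)$ is constant on randomly shifted unit layers. Its values are independent, with a common non-atomic law on $[1,2]$. If $H_\xi u=\lambda u$ with $\lambda\neq0$, the four tangential components $w$ of $(Ku)^\om$ determine the other two. They satisfy $D_3w=n\,\mathbb Mw$ with a constant matrix $\mathbb M$.

Suppose $u\ne0$. Triangularizing $\mathbb M$, we find a scalar $g\ne0$ in $L^2(\Om)$ such that $g^\om(y_3)=e^{i\xi_3y_3}g(\tau_{y_3e_3}\om)$ solves $D_3g^\om=\mu ng^\om$. Stationarity of $|g^\om|$ forces $\mu\in\RR$, and then
$$\EE\Big(g^\om(l)\,\overline{g^\om(0)}\,e^{-i\mu\int_0^ln}\Big)=\|g\|^2 .$$
If $\mu\ne0$, then $|\EE e^{i\mu n}|<1$. Approximating $g$ by functions of finitely many layers, we see that the left-hand side tends to zero as $l\to\infty$, a contradiction. So $\mu=0$, which requires $\xi_3\in2\pi\ZZ$. For all other $\xi$, the only eigenvalue of $H_\xi$ is zero.
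\end{Rem}

\section{A medium without corrector.}

This section shows that the exceptional set cannot be dropped from Theorem \ref{Tcor}.

\begin{Thm}\label{Tex}
There is a real function $p\in C^\infty(\RR^2)$, which is a uniform limit of periodic functions and is as close to $1$ as we wish in the uniform norm, with the following property. Let $\varphi\in C_c^\infty(\RR^3)$ be real, even and non-zero, and consider (\ref{max}) with
$$P_\ep=p(x_1/\ep,x_2/\ep)\,I,\quad Q_\ep=I,\quad f_\ep=g_\ep=0,\quad B_\ep^0=0,\quad P_\ep E_\ep^0=\varphi\,e_3 .$$
Then, for every $T>0$, the energy density $|U_\ep|^2$ has no limit in $\mathcal D'(O)$ as $\ep\to0$. The same holds for every function in the hull of $p$.
\end{Thm}

These data satisfy the divergence hypotheses of \cite{CKT}, and $U_\ep^0=\varphi\osc u$ with
$$u=(p^{-1/2}e_3,0)\in\cH_0 .$$
By Theorem \ref{Tcor}, $u\notin\cG$. Hence $0\in\cN$, and the last term of (\ref{defect}) is positive.

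We construct $p$ from periodic media in which the waves generated by $u$ have zero group velocity in the plane. At each step, a very small perturbation couples these waves to travelling waves of the same time frequency. We must check that travelling waves survive for the next step.

In what follows $y\in\RR^2$ and $M$ denotes the mean value. For $N\in\NN$, ``$N$-periodic'' means periodic with respect to $2\pi N\ZZ^2$, and $\Gamma_N=N^{-1}\ZZ^2$. Let $p$ be positive, continuous and $N$-periodic. We denote by $H$ the operator $H_0$ on the corresponding torus, and put
$$\Lambda_\theta(p)=\|V_1^\theta u\|^2 .$$
This number does not depend on the choice of $N$. For fixed $\theta$ and $N$ it is continuous in $p$ for the uniform norm, because the resolvent of $H$ is.

The fields $(e,h)$ with $e\parallel e_3$ and $h\perp e_3$ form a subspace which contains $u$ and is invariant under $H$ and $V_1$. Until the proof of Theorem \ref{Tex} we work in this subspace. Let $\cS_N(\lambda,\kappa)$ be the space of solutions of
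\begin{equation}\label{helm}
-\Delta\phi=\lambda^2p\,\phi\quad\hbox{ in }\RR^2
\end{equation}
such that $e^{-i\kappa\cdot y}\phi$ is $N$-periodic. The eigenvectors of $H$ with eigenvalue $\lambda\ne0$ are
$$U_\phi=2^{-1/2}\big(p^{1/2}\phi\,e_3,\ \lambda^{-1}D\times(\phi\,e_3)\big),\qquad\phi\in\cS_N(\lambda,0).$$
An integration by parts gives
\begin{equation}\label{flux}
(U_\phi,U_\zeta)=M(p\,\phi\,\overline\zeta),\qquad(V_1U_\phi,U_\zeta)=\lambda^{-1}M(D_1\phi\;\overline\zeta).
\end{equation}
If $\cS_N(\lambda,\kappa)$ is spanned by one function $\phi$, normalized by $M(p|\phi|^2)=1$, then $\lambda$ is locally a smooth function of $(p,\kappa)$ (see \cite{Kat}). Its derivatives are
\begin{equation}\label{deriv}
\partial_{\kappa_1}\lambda=v(\phi):=\lambda^{-1}M(D_1\phi\;\overline\phi),\qquad d_p\lambda[q]=-{\lambda\over2}M(q|\phi|^2).
\end{equation}
We also use the classical unique continuation property: a non-zero solution of (\ref{helm}) does not vanish on an open set.

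\begin{Def}
A point $\kappa$ is \emph{fast} for $(p,N,\lambda)$ if $\cS_N(\lambda,\kappa)$ has dimension one and $v(\phi)>1/2$. We say that $p$ is \emph{$N$-conducting} if it is $N$-periodic and every $\lambda\in I:=[1/2,3/2]$ has a fast point.
\end{Def}

By the implicit function theorem, fast points lie on arcs of fast points, and they persist under small changes of $(p,\lambda)$. Since $I$ is compact, the $N$-conducting functions form an open set among the continuous $N$-periodic functions. The constant $1$ is $1$-conducting: take a generic $\kappa$ near $\lambda e_1$ with $|\kappa|=\lambda$.

The next lemma uses the well-known shape at infinity of the complex Fermi curve \cite{KnTr}. See \cite{FiKa} for a related property of discrete operators.

\begin{Lem}\label{Lcond}
If $p$ is $N$-conducting, it is $N'$-conducting for every multiple $N'$ of $N$.
\end{Lem}

\begin{proof}
We have $\cS_{N'}(\lambda,\kappa)=\bigoplus_{\gamma\in\Gamma_{N'}/\Gamma_N}\cS_N(\lambda,\kappa+\gamma)$, and fast points come in arcs. So it is enough to prove the following. For $\gamma\in\RR^2\setminus\Gamma_N$, only finitely many $\kappa\in\RR^2/\Gamma_N$ have both $\cS_N(\lambda,\kappa)\ne0$ and $\cS_N(\lambda,\kappa+\gamma)\ne0$.

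Let $\Phi$ be the set of $\kappa\in\CC^2$ for which $(D+\kappa)\cdot(D+\kappa)-\lambda^2p$ has an $N$-periodic null function. This is a holomorphic family of Fredholm operators of index zero. Hence $\Phi$ and $Z=\Phi\cap(\Phi-\gamma)$ are $\Gamma_N$-invariant analytic sets.

For $\kappa=\kappa'+i\kappa''$, put $\kappa^\pm=\kappa'\pm(-\kappa_2'',\kappa_1'')\in\RR^2$. For $b\in\RR^2$ we have
$$|(\kappa+b)\cdot(\kappa+b)|=|\kappa^++b|\,|\kappa^-+b|,$$
and one of the two factors is at least $|\kappa''|$. If $\kappa\in\Phi$, this product is at most $\lambda^2\|p\|_\infty$ for some $b\in\Gamma_N$. Thus $\kappa^+$ or $\kappa^-$ lies within $C/|\kappa''|$ of $\Gamma_N$.

Let $4\rho$ be the minimal distance between distinct points of $\Sigma=\Gamma_N\cup(\Gamma_N-\gamma)$, and let $R=C/\rho$. If $\kappa\in Z$ and $|\kappa''|\ge R$, then one of $\kappa^\pm$ is within $\rho$ of $\Gamma_N$, and one is within $\rho$ of $\Gamma_N-\gamma$. They cannot be the same one. Hence $\kappa$ lies in one of the boxes
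$$\{|\kappa^+-\sigma|\le\rho,\ |\kappa^--\sigma'|\le\rho\},\qquad\sigma,\sigma'\in\Sigma .$$
These boxes are disjoint, congruent and compact, and they form a locally finite family. Let $Z_0$ be the part of $Z$ in the union of $\{|\kappa''|\le R\}$ and of the boxes which meet this set. Then $Z_0$ is open and closed in $Z$, and it contains the real points of $Z$. So $Z_0/\Gamma_N$ is a compact analytic subset of $\CC^2/\Gamma_N\simeq(\CC\setminus\{0\})^2$. It is therefore finite.
\end{proof}

The following lemma allows us to act independently on different eigenvalues.

\begin{Lem}\label{Lind}
Let $r\ge1$ and $p\in C^r(\RR^2)$ be real.
\begin{enumerate}
\item If $\psi\ne0$ is a real solution of (\ref{helm}), and $\zeta$ is a solution with $|\zeta|=|\psi|$, then $\zeta$ is a constant multiple of $\psi$.
\item Assume that $p$ is not of class $C^{r,1/2}$ on any open set. Let $0<\lambda_1<\dots<\lambda_m$, and let $h_j$ be a linear combination of products of two solutions of (\ref{helm}) with $\lambda=\lambda_j$. If $\sum h_j=0$, then every $h_j$ vanishes.
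\end{enumerate}
\end{Lem}

\begin{proof}
By Schauder's estimates, solutions are locally $C^{r+1,1/2}$. On a disc where $\psi\ne0$, write $\zeta=e^{i\vartheta}\psi$ with $\vartheta$ real. The real part of $e^{-i\vartheta}(\Delta+\lambda^2p)\zeta=0$ gives $|\nabla\vartheta|^2\psi=0$. Unique continuation then proves 1.

For 2, observe that $\Delta h_j+2\lambda_j^2p\,h_j$ is a combination of products of gradients of solutions. It is therefore locally $C^{r,1/2}$. If $\sum h_j=0$, it follows that $p\sum\lambda_j^2h_j$ is locally $C^{r,1/2}$. So is $\sum\lambda_j^2h_j$, which must then vanish identically by the assumption on $p$. Repeating the argument, we get $\sum\lambda_j^{2k}h_j=0$ for all $k$. Vandermonde's determinant finishes the proof.
\end{proof}

Fix a small $\nu>0$ and put $p_0=1+\nu\cos y_1$, which is $1$-conducting. Let $\mathcal C$ be the set of real functions which are $N$-periodic for some $N$ and satisfy $\|p-p_0\|_{C^1}<\nu^2$. If $\nu$ is small enough, then
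\begin{equation}\label{mass}
\|1_I(H)u\|>\nu/3,\qquad\forall\,p\in\mathcal C .
\end{equation}
Indeed, $(p^{1/2}e_3,0)\in\ker H$. So $u$ can be replaced in (\ref{mass}) by
$$u'=u-(p^{1/2}e_3,0)/M(p)=(-\nu\cos y_1\,e_3,0)+O(\nu^2).$$
The unit vector $z=(\cos y_1\,e_3,D\times(\cos y_1\,e_3))$ satisfies $A(D)z=z$. Hence $(H-1)K^{-1}z=(K-K^{-1})z=O(\nu)$, and then $(1-1_I(H))K^{-1}z=O(\nu)$. It follows that $(1_I(H)u',K^{-1}z)=-\nu/2+O(\nu^2)$, which gives (\ref{mass}).

\begin{Pro}\label{Pstep}
Let $p\in\mathcal C$ be smooth and $N$-conducting, and let $r\in\NN$, $r\geq 1$, and $\eta>0$. Then there are a multiple $N'$ of $N$, a smooth $N'$-conducting $\tilde p\in\mathcal C$ and $\theta,\theta'\ge rN'$ such that
$$\|\tilde p-p\|_{C^r}<\eta,\qquad\Lambda_{\theta'}(\tilde p)-\Lambda_\theta(\tilde p)>\nu^2/100 .$$
\end{Pro}

\begin{proof}
We modify $p$ several times without changing its name. Each modification is as small as we wish in $C^r$, and so preserves the open conditions obtained before it.

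\medskip\noindent\emph{Step 1. Zero velocities.}
The norm $\|Hu\|$ is bounded on $\mathcal C$. So we can fix $R>3/2$ such that the part of $u$ with $|H|>R$ contributes less than $\nu^2/1000$ to
$$\lim_{\theta\to\infty}\Lambda_\theta(p)=\sum_\lambda\|\Pi_\lambda V_1\Pi_\lambda u\|^2 .$$
By the min-max principle, there is $n_0$ such that, for every $N$-periodic $p\in\mathcal C$, only the first $n_0$ positive $N$-periodic eigenvalues can lie in $(0,R]$. We make them simple by the usual argument. If an eigenspace contains two orthogonal non-zero real functions $f,g$, then $fg\not\equiv0$. A small smooth perturbation $q$ with $M(qfg)\ne0$ splits this eigenvalue, and finitely many such steps suffice.

A simple eigenvalue has a real eigenfunction, so that $\Pi_{\pm\lambda}V_1\Pi_{\pm\lambda}=0$ by (\ref{flux}). Therefore, for this $p$ and all nearby $N$-periodic functions in $\mathcal C$,
\begin{equation}\label{low}
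\lim_{\theta\to\infty}\Lambda_\theta(p)<\|\Pi_0V_1\Pi_0u\|^2+\nu^2/1000 .
\end{equation}

Next we add to $p$ a small multiple of $\sum_{n\ge1}n^{-2}2^{-nr}\cos(2^ny_1)$. This function is $C^r$. Its Fourier coefficients show that it is not globally $C^{r,1/2}$. Its tails have arbitrarily small periods, so it is not $C^{r,1/2}$ on any open set. The perturbation in Step 2 is smooth, and so part 2 of Lemma \ref{Lind} is available in Steps 2 and 3.

\medskip\noindent\emph{Step 2. Exact resonances.}
Let $\lambda_1<\dots<\lambda_m$ be the $N$-periodic eigenvalues in $I$, with real normalized eigenfunctions $\psi_j$. For each $j$, choose a fast point $\kappa_j$ for $\lambda_j$ with $2\kappa_j\notin\Gamma_N$, and let $\phi_j$ be the corresponding normalized solution. Let $\mu_j(p,\kappa)$ be the eigenvalue branch through this point. By (\ref{deriv}), the derivative of $\mu_j(p,\kappa_j)-\lambda_j(p)$ in the direction $q$ is
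$$-{\lambda_j\over2}M\big(q\,(|\phi_j|^2-\psi_j^2)\big).$$
By Lemma \ref{Lind}, the functions $|\phi_j|^2-\psi_j^2$ are non-zero and linearly independent. So these $m$ linear forms are independent on some $m$-dimensional space of smooth real $N$-periodic functions $q$. By the implicit function theorem, we can move the $\kappa_j$ to nearby rational points, and change $p$ slightly, while keeping $\mu_j(p,\kappa_j)=\lambda_j(p)$ for all $j$. The points $\kappa_j$ remain fast and still satisfy $2\kappa_j\notin\Gamma_N$. By (\ref{mass}) and continuity,
\begin{equation}\label{mass2}
\sum_j\|\Pi_{\lambda_j}u\|^2>\nu^2/9 .
\end{equation}
Take a multiple $N'$ of $N$ with all $\kappa_j\in\Gamma_{N'}$. By Lemma \ref{Lcond}, $p$ is $N'$-conducting. From now on $p$ is fixed and $H$ acts on $N'$-periodic fields.

\medskip\noindent\emph{Step 3. The coupling.}
For a real $N'$-periodic $q$, put
$$G_\lambda=-\lambda\,\Pi_\lambda\,{\rm diag}(q/p,0)\,\Pi_\lambda,\qquad\hbox{so that}\quad(G_\lambda U_f,U_g)=-{\lambda\over2}M(qf\overline g)\ \hbox{ for }\lambda\ne0 .$$
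We claim that there is a smooth $q$ such that, for every $j$,
\begin{equation}\label{three}
G_{\lambda_j}U_{\psi_j}=2^{-1/2}\big(U_{\phi_j}+U_{\overline{\phi_j}}\big),\qquad G_{\lambda_j}U_{\phi_j}=G_{\lambda_j}U_{\overline{\phi_j}}=2^{-1/2}U_{\psi_j}.
\end{equation}
The operator $G_{\lambda_j}$ depends only on the action of $q$ on the span of the products of two elements of $\cS_{N'}(\lambda_j,0)$. These finite-dimensional spans are stable under conjugation. By Lemma \ref{Lind}, their sum is direct. It is therefore enough to treat one $j$, which we omit from the notation.

For $\zeta\in\cS_N(\lambda,2\kappa)$ we have $\psi\overline\phi\ne\phi\overline\zeta$. Otherwise $|\zeta|=|\psi|$ on the dense set where $\phi\ne0$. Then $\zeta$ would be a multiple of $\psi$, contradicting $2\kappa\notin\Gamma_N$. Hence there is a smooth $w$, with $e^{-i\kappa\cdot y}w$ $N$-periodic, such that
$$M(w\psi\overline\phi)=-\sqrt2/\lambda,\qquad M(w\phi\overline\zeta)=0,\quad\forall\,\zeta\in\cS_N(\lambda,2\kappa).$$
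Take $q=w+\overline w$. Multiplication by $q$ shifts quasi-momenta by $\pm\kappa$. The spaces $\cS_N(\lambda,0)$, $\cS_N(\lambda,\kappa)$ and $\cS_N(\lambda,-\kappa)$ are spanned by $\psi$, $\phi$ and $\overline\phi$. This gives (\ref{three}).

\medskip\noindent\emph{Step 4. The resonant time scale.}
Let $p_\delta=p+\delta q$. The corresponding operator is $H^\delta=\Theta H\Theta$, where $\Theta={\rm diag}((p/p_\delta)^{1/2},1)$. Its resolvent $\Theta^{-1}(H-z\Theta^{-2})^{-1}\Theta^{-1}$ is analytic in $\delta$. Every eigenvalue $\lambda$ of $H$, including $0$, is isolated. The corresponding Riesz projection $\Pi_\lambda^\delta$ of $H^\delta$ satisfies
$$\Pi_\lambda^\delta=\Pi_\lambda+O(\delta),\qquad (H^\delta-\lambda)\Pi_\lambda^\delta=O(\delta).$$
The identity
$$\Pi_\lambda\Theta^{-1}(H^\delta-\lambda)\Pi_\lambda^\delta=\lambda\,\Pi_\lambda(\Theta-\Theta^{-1})\Pi_\lambda^\delta$$
then shows that $\delta^{-1}(H^\delta-\lambda)\Pi_\lambda^\delta\to G_\lambda$ in norm. Consequently, uniformly for $|s|\le\pi$,
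$$e^{-isH^\delta/\delta}\Pi_\lambda^\delta-e^{-is\lambda/\delta}e^{-isG_\lambda}\Pi_\lambda\to0 .$$

We expand $u$ in eigenvectors of $H$ and use the Riemann--Lebesgue lemma. We find that the vector $\Pi_\lambda^\delta V_1^{\pi/\delta}u$, computed for $p_\delta$, converges to
$$Y_\lambda={1\over\pi}\int_0^\pi e^{isG_\lambda}\,\Pi_\lambda V_1\,e^{-isG_\lambda}\Pi_\lambda u\,ds .$$
Since $G_0=0$, we have $Y_0=\Pi_0V_1\Pi_0u$. For $\lambda=\lambda_j$, the vector $\Pi_\lambda u$ is a multiple of $U_\psi$. Put $U_\pm=2^{-1/2}(U_\phi\pm U_{\overline\phi})$. By (\ref{three}) and (\ref{flux}),
$$e^{-isG_\lambda}U_\psi=\cos s\,U_\psi-i\sin s\,U_+,\qquad G_\lambda U_-=0,$$
$$\Pi_\lambda V_1U_\psi=0,\qquad\Pi_\lambda V_1U_+=v(\phi)U_- .$$
Hence $\|Y_\lambda\|=(2/\pi)\,v(\phi)\|\Pi_\lambda u\|\ge\|\Pi_\lambda u\|/\pi$. With (\ref{mass2}) and $9\pi^2<90$, this gives
$$\liminf_{\delta\to0}\Lambda_{\pi/\delta}(p_\delta)>\|\Pi_0V_1\Pi_0u\|^2+\nu^2/90 .$$
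Choose $\theta\ge rN'$ such that $\Lambda_\theta(p)$ satisfies the bound in (\ref{low}). For small $\delta$, the function $p_\delta$ is $N'$-conducting, $\theta'=\pi/\delta\ge rN'$, and $\Lambda_{\theta'}(p_\delta)-\Lambda_\theta(p_\delta)>\nu^2/100$. A sufficiently fine mollification $\tilde p$ of $p_\delta$ has the same properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tex}]
Starting from $p_0$, with $\theta_0=\theta_0'=1$, we apply Proposition \ref{Pstep} repeatedly. We obtain $N_r$-periodic functions $p_r\in\mathcal C$ and numbers $\theta_r,\theta_r'\ge rN_r$ such that
$$\Lambda_{\theta_r'}(p_r)-\Lambda_{\theta_r}(p_r)>{\nu^2\over100},\qquad\|p_r-p_{r-1}\|_{C^r}\le2^{-r}\min_{l<r}{1\over\theta_l+\theta_l'} .$$
The limit $p$ is smooth and satisfies $|p-1|\le\nu+\nu^2$, and $\|p-p_r\|_\infty\le2^{-r}/(\theta_r+\theta_r')$. Every function in the hull of $p$ is within this same distance of a translate of $p_r$. The estimates below are uniform with respect to translations, so it is enough to consider $p$.

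Fix $\beta\in(0,1]$ such that $c_\beta=\int\cos(\beta x_1)\varphi^2dx>0$, and put
$$\mathcal I_\ep(t)=\int_{\RR^3}\cos(\beta x_1)\,|U_\ep(t,x)|^2dx .$$
Let $t\in(0,1]$, let $\theta$ be $\theta_r$ or $\theta_r'$, and let $\ep=t/\theta$. Note that $N_r\ep\le1/r$. We claim that
\begin{equation}\label{expan}
\mathcal I_\ep(t)=c_\beta\Big(M(1/p_r)-{\beta^2t^2\over2}\Lambda_\theta(p_r)\Big)+O(t^3)+o(1),
\end{equation}
where the constant in $O(t^3)$ does not depend on $r$, and $o(1)\to0$ as $r\to\infty$.

Let $U_\ep^r$ be the solution for the medium $p_r$, with the same initial inductions, and let $E_\ep^r$ be its electric field. The norm of $\partial_tU_\ep^r$ is constant in time, and it is at most $C/\ep$ at $t=0$. The difference of the two electromagnetic fields solves (\ref{max}) with $f_\ep=0$ and $g_\ep=(p_r-p)(x/\ep)\,\partial_tE_\ep^r$. By (\ref{ener}),
$$\|U_\ep(t)-U_\ep^r(t)\|\le C\|p-p_r\|_\infty(1+t/\ep)\le C2^{-r}.$$
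So we can replace $p$ by $p_r$. With another error $o(1)$, we can also truncate $\mathcal F\varphi$ to $|k|\le1/(4N_r\ep)$. The solution is then
$$(2\pi)^{-3/2}\int e^{ik\cdot x}\mathcal F\varphi(k)\,u_k(x/\ep)\,dk,\qquad u_k=e^{-it(H/\ep+V(k))}u,$$
where $H$ now acts on all six components. For large $r$, distinct Fourier modes of the $u_k$ contribute disjoint sets of frequencies, even after a shift by $\beta e_1$. Since $\mathcal F\varphi$ is real, Plancherel's formula shows that, up to $o(1)$,
$$\mathcal I_\ep(t)=\int\mathcal F\varphi(k+\beta e_1)\,\mathcal F\varphi(k)\Big(\|u\|^2-{1\over2}\|u_{k+\beta e_1}-u_k\|^2\Big)dk .$$
Duhamel's formula gives, uniformly in $r$,
$$e^{itH/\ep}u_k=u-it\sum_jk_jV_j^\theta u+O(t^2|k|^2).$$
Hence $\|u_{k+\beta e_1}-u_k\|^2=\beta^2t^2\Lambda_\theta(p_r)+O(t^3(1+|k|)^4)$. This proves (\ref{expan}).

It follows that, for every sufficiently small $t>0$,
$$\liminf_{r\to\infty}\big(\mathcal I_{t/\theta_r}(t)-\mathcal I_{t/\theta_r'}(t)\big)\ge{c_\beta\beta^2\nu^2\over200}\,t^2-Ct^3>0 .$$
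By (\ref{poy}), the functions $\mathcal I_\ep$ are equi-Lipschitz. By (\ref{cone}), the $U_\ep$ are supported in a fixed compact subset of $\overline O$. Convergence of $|U_\ep|^2$ in $\mathcal D'(O)$ would therefore imply convergence of $\mathcal I_\ep(t)$ for every $t\in(0,T)$. This contradicts the last inequality.
\end{proof}

\end{document}
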